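\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\goes}[1]{\stackrel{#1}{\longrightarrow}}
\newcommand{\act}{\mathit{Act}}
\newcommand{\el}{\mathrm{el}}
\newcommand{\nf}{\mathrm{nf}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\est}{\mathrm{est}}
\newcommand{\Acc}{\mathit{Acc}}
\newcommand{\Level}{\textsc{Level}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title[One-Counter Automata with Silent Steps]
{Bisimilarity and Regularity of One-Counter Automata with Deterministic Silent Steps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{one-counter automata, silent steps, bisimilarity checking, regularity}

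\begin{abstract}
We study weak bisimilarity on nondeterministic one-counter automata whose
silent steps are deterministic. We prove that the problem is PSPACE-complete.
So far this was known only for automata without silent steps, and the best
upper bound in their presence was the Ackermannian one for pushdown automata.
The proof shows that two nonequivalent processes can be told apart in
exponentially many rounds of the bisimulation game, and that a game of this
length can be evaluated in polynomial space. We also show that regularity
checking, which is P-complete without silent steps, is PSPACE-complete for
these automata.
\end{abstract}

\maketitle

\section{Introduction}

A silent step of a process is \emph{deterministic} if no other step is
available whenever it is enabled. S\'enizergues proved that weak bisimilarity
is decidable for pushdown automata in which all silent steps are of this
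kind~\cite{Sen05}. The problem is Ackermann-complete~\cite{Jan14,JS19}, and
the corresponding regularity problem, which asks whether a process is
equivalent to some finite state system, is 2-EXPTIME-complete~\cite{GP23}.
Some restriction on silent steps is necessary even when the stack is a
counter, since otherwise weak bisimilarity is undecidable~\cite{May03}.

For one-counter automata the exact complexity of equivalence checking is known
in two incomparable special cases. If there are no silent steps at all (the
\emph{real-time} case), bisimilarity is decidable~\cite{Jan00},
PSPACE-hard~\cite{Srb09} and in PSPACE~\cite{BGJ14}. If silent steps are
allowed but the whole automaton is deterministic, equivalence is
decidable~\cite{VP75} and NL-complete~\cite{BGJ13}. Their common
generalization is the one-counter fragment of S\'enizergues' class: visible
steps are arbitrary and silent steps are deterministic. To our knowledge, no
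upper bounds better than those for pushdown automata were known for it.

In this article we determine the complexity of both problems on this class.
Weak bisimilarity is PSPACE-complete (Theorem~\ref{thm:main}), so silent steps
do not make it harder. Regularity is PSPACE-complete as well
(Theorem~\ref{thm:reg}), whereas in the real-time case it is
P-complete~\cite{BGJ14}.

A silent loop can empty the counter and learn its value modulo the effect of
the loop. Such \emph{resets} break the real-time proofs in two ways. First,
those proofs relate the counter values of equivalent processes through their
distance to certain processes with a small counter, and a reset is a shortcut
to such processes. Second, a real-time process with a large counter behaves
for a long time like its control state. With resets it behaves like one of
exponentially many \emph{limit states}, and these lead back into the infinite
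system.

We deal with the first difficulty by proving that finite equivalence levels
are at most exponential (Theorem~\ref{thm:level}). The levels between limit
states and processes with an empty counter form only linearly many blocks of
consecutive numbers, so there is a wide gap between two blocks, or after the
last one, at an exponential height. We show that an approximant of
bisimilarity chosen inside such a gap gives rise to a true bisimulation. For
the second difficulty we give a recursive procedure which computes equivalence
levels in polynomial space (Proposition~\ref{prop:alg}). It halves the range
of the counter and represents the neighbours of a range by their closest
matches inside it.

\emph{Related work.} The normal form with resets and the limit states are
taken from~\cite{BGJ13}, where the latter are called the special mode. That
paper also argues with gaps between equivalence levels. It follows a shortest
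distinguishing word and uses the fact that limit states have only polynomially
many levels among them; both steps rely on determinism. The use of distances
to confine equivalent pairs to linear belts, and the periodic continuation of
a relation along these belts, come from the real-time
case~\cite{Jan00,BGJ14}. Our lemma on shortest paths is a variant of one by
Valiant and Paterson~\cite{VP75}.

For the lower bound on regularity we use the method of Srba~\cite{Srb09}: two
processes with synchronized counters run an alternating automaton over a
one-letter alphabet, and disjunctions are implemented by Defender's
forcing~\cite{JS08}. In our construction the counter is never decremented
during this run, which makes both processes regular. Finite systems of bounded
path-width, like those treated by our recursive procedure, were studied
in~\cite{GGL18}. Simulation is P-complete on them, and accordingly our
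procedure depends on the approximants of bisimilarity being equivalences.

Section~\ref{sec:def} introduces the automata and their normal form.
Bisimilarity checking is treated in Section~\ref{sec:bisim} and regularity
checking in Section~\ref{sec:reg}. Section~\ref{sec:concl} compares the
results with those for neighbouring classes.

\section{Definitions}\label{sec:def}

A \emph{labelled transition system} consists of a set of states and a relation
$\goes{a}$ on it for every $a$ in a finite set of actions. Let $R$ be a binary
relation on states. A pair $(x,y)$ is \emph{matched in $R$} if for every
$x\goes{a}x'$ there is $y\goes{a}y'$ with $(x',y')\in R$, and for every
$y\goes{a}y'$ there is $x\goes{a}x'$ with $(x',y')\in R$. \emph{Bisimilarity}
$\sim$ is the largest relation $R$ all of whose pairs are matched in $R$. A
state is \emph{regular} if it is bisimilar to a state of a finite system, that
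is, if the states reachable from it fall into finitely many classes of $\sim$.

Let $\sim_0$ relate all states, and let $x\sim_{j+1}y$ iff $(x,y)$ is matched
in $\sim_j$. In terms of the bisimulation game, $x\sim_j y$ says that Defender
survives $j$ rounds. These relations form a decreasing sequence of
equivalences, and in a finitely branching system their intersection is $\sim$.
The \emph{(equivalence) level} of a pair is
$\el(x,y)=\sup\{j\mid x\sim_j y\}$. The following facts are standard.

\begin{prop}\label{prop:basic}
In every finitely branching system the following holds.
\begin{enumerate}[\em(1)]
\item $\el(x,z)\ge\min\{\el(x,y),\el(y,z)\}$, with equality if the two levels
on the right differ.
\item If $\el(x,y)=j$ is finite and positive, then $\el(x',y')=j-1$ for some
successors $x'$ of $x$ and $y'$ of $y$.
\item Pairs from a set of $m\ge1$ states have fewer than $m$ distinct finite
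levels.
\item Let $R^*$ be the least equivalence containing $R$. If every pair of $R$
is matched in $R^*$, then $R\subseteq{\sim}$.
\end{enumerate}
\end{prop}
\begin{proof}
Item (1) expresses that each $\sim_j$ is an equivalence. For (2), some move
has no answer with level at least $j$, but it has one with level at least
$j-1$. For (3), each finite level that occurs increases the number of classes.
For (4), induction on $j$ gives $R^*\subseteq{\sim_j}$.
\end{proof}

A \emph{one-counter automaton} has a finite set $Q$ of control states and
finitely many \emph{zero rules} and \emph{positive rules}. Both have the form
$(p,a,q,j)$ with $p,q\in Q$, $a\in\act\cup\{\eps\}$ and $j\in\{-1,0,1\}$, and
$j\neq-1$ in zero rules. Its \emph{configurations} are written $p(n)$, where
$n\in\mathbb N$ is the \emph{counter}. A zero rule gives the transition
$p(0)\goes{a}q(j)$, and a positive rule gives $p(n)\goes{a}q(n+j)$ for all
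$n\ge1$. We call the automaton an \emph{$\eps$-1CA} if every rule with action
$\eps$ is the only rule of its kind (zero or positive) with its source state.

\emph{Weak bisimilarity} is bisimilarity in the system where a step labelled
$\eps$ is any sequence of $\eps$-transitions, and a step labelled $a\in\act$
is an $a$-transition preceded and followed by such sequences. For
$\eps$-1CA, regularity refers to weak bisimilarity. We ask whether two given
configurations of an $\eps$-1CA are weakly bisimilar, and whether a given
configuration is regular. Counters in the input may be written in binary.

It is convenient to replace silent steps by resets.

\begin{defi}
A \emph{reset automaton} has zero rules and positive rules with actions from
$\act$, and \emph{reset rules} $(p,a,\theta)$, where $a\in\act$ and
$\theta:\{0,\ldots,c-1\}\to Q$ is given as a table. The number $c\geq 1$ is
the \emph{period} of the rule. The rule gives the transition
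$p(n)\goes{a}q(0)$ with $q=\theta(n\bmod c)$, for all $n\ge1$.
\end{defi}

\begin{exa}
Let $c_1,\ldots,c_t$ be distinct primes. Take $(p,a,p,1)$ both as a zero rule
and as a positive rule. For each $i$ add a reset rule $(p,b_i,\theta_i)$ of
period $c_i$, which leads to a deadlock exactly when $c_i$ divides the
counter. For $n,m\ge1$ we have $p(n)\sim p(m)$ iff $n$ and $m$ are congruent
modulo $c_1\cdots c_t$. Thus large counter values can give exponentially many
behaviours although the counter is never decremented
(cf.~\cite{VP75,BGJ13}).
\end{exa}

The next lemma is known for deterministic automata~\cite{BGJ13}, and the
argument is the same here.

\begin{lem}\label{lem:nf}
Weak bisimilarity and regularity on $\eps$-1CA are polynomial time equivalent
to bisimilarity and regularity, respectively, on reset automata.
\end{lem}
\begin{proof}
A reset rule $(p,a,\theta)$ of period $c$ is simulated with new states
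$s_0,\ldots,s_{c-1}$. We use the positive rules $(p,a,s_0,0)$ and
$(s_i,\eps,s_{(i+1)\bmod c},-1)$, and the zero rules $(s_i,\eps,\theta(i),0)$.

Conversely, consider an $\eps$-1CA with $N$ control states. Let $\nf(x)$ be
the configuration in which the unique maximal silent run from $x$ ends, or a
new deadlock $\bot$ if the run is infinite. The \emph{contracted system} has
the values of $\nf$ as states, and a transition $x\goes{a}\nf(x')$ whenever
$x\goes{a}x'$. Clearly $x$ and $y$ are weakly bisimilar iff
$\nf(x)\sim\nf(y)$ in this system.

The positive $\eps$-rules, followed from a state $p$, either stop after fewer
than $N$ steps or close a cycle within $N$ steps. This leaves three cases,
which depend on $p$ only and apply to all $n>N$.
\begin{enumerate}[(i)]
\item The rules stop. Then $\nf(p(n))=q(n+j)$ for some fixed $q$ and $|j|<N$.
\item The cycle has a nonnegative effect. Then $\nf(p(n))=\bot$.
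\item The cycle has effect $-c<0$. Then the run reaches zero. The runs from
$p(n)$ and $p(n+c)$ meet, so $\nf(p(n))$ depends only on $n\bmod c$.
\end{enumerate}
A finite silent run uses fewer than $N$ positive rules after its last visit to
zero, or altogether if there is no such visit. Hence $\nf(p(n))$, unless it is
$\bot$, has counter at most $n+N$, and at most $N$ in case (iii). The function
$\nf$ is computable in polynomial time: by (i)--(iii) we may assume $n\le2N$,
and then a finite silent run keeps the counter at most $3N$ and repeats no
configuration.

Put $T=N+2$ and represent $p(Tm+i)$, where $0\le i<T$, by $(p,i)(m)$.
Represent $\bot$ by a state without rules and with counter zero. If $m\ge1$, a
visible step leads to a counter above $N$, so one of (i)--(iii) applies. In
case (i) the contracted transition changes $m$ by at most one, in a way
determined by $i$ and the rule, so it is given by a positive rule. In cases
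(ii) and (iii) it is given by a reset rule. If $m=0$, the target is $\bot$ or
has counter below $2T$, so the transition is given by a zero rule.
\end{proof}

\section{Complexity of Bisimilarity Checking}\label{sec:bisim}

We fix a reset automaton $\A$ with $N$ control states. Let $\Delta$ be the
least common multiple of its periods, or $1$ if there are none. A number is
\emph{exponential} if it is at most $2^{\mathrm{poly}(|\A|)}$ for a polynomial
independent of $\A$. In particular, $\Delta$ is exponential.

\subsection{Limit States and Gaps}

We add to the transition system of $\A$ the \emph{limit states} $p[r]$, where
$p\in Q$ and $r\in\mathbb Z_\Delta$. A positive rule $(p,a,q,j)$ gives
$p[r]\goes{a}q[r+j]$. A reset rule $(p,a,\theta)$ of period $c$ gives
$p[r]\goes{a}q(0)$ with $q=\theta(r\bmod c)$. For $x=p(n)$ we write
$\widehat x=p[n\bmod\Delta]$. Since $x$ and $\widehat x$ can use the same
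rules as long as the counter is positive, we have
\begin{equation}\label{eq:hat}
\el(x,\widehat x)\ge n .
\end{equation}
An \emph{anchor} is a limit state or a configuration with counter zero. There
are $N(\Delta+1)$ anchors, and every successor of a limit state is an anchor.

\begin{lem}\label{lem:gap}
For all integers $C\ge2$ and $K_0\ge N(\Delta+1)$ there is an integer $K$ with
$K_0\le K\le(2C)^{N+1}K_0$ such that no two anchors have their level in
$[K,CK]$.
\end{lem}
\begin{proof}
Let $E$ be the set of finite levels of pairs of anchors. By
Proposition~\ref{prop:basic}(3), $|E|<K_0$. Partition the anchors by $\sim_j$,
and let $u_j$ be the number of classes without a limit state. The sequence
$u_j$ is nondecreasing and bounded by $N$.

Suppose that $j\ge1$, $j\in E$ and $j-1\notin E$. By
Proposition~\ref{prop:basic}(2), no two limit states have level $j$. So some
class splits when we pass from $\sim_j$ to $\sim_{j+1}$, while its limit
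states, if any, stay together. Hence $u_{j+1}>u_j$. There are therefore at
most $N$ such numbers $j$, and $E$ consists of at most $N+1$ blocks of
consecutive integers.

Let $K_i=(2C)^iK_0$ for $0\le i\le N+1$. The $N+2$ intervals $[K_i,CK_i]$ are
more than $|E|$ apart, so no block meets two of them. One of them thus misses
$E$.
\end{proof}

We shall repeatedly use the following well-known \emph{hill argument}. Suppose
that a path by positive rules leads from counter $i\geq 1$ to counter $i+N^2$
and then back to $i$. For each value from $i$ to $i+N^2$ take its last visit
on the way up and its first visit on the way down. Two values give the same
pair of control states. The two segments between these values can be removed
together, or repeated the same number of times.

For a given $K\ge1$, a \emph{descent} is a path by positive rules which starts
with counter at least $K$ and ends as soon as the counter is $K$. It may be
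empty. Let $\dist(x,q)$ be the length of a shortest descent from $x$ to
$q(K)$, or $\infty$ if there is none. Put $W=N^3$.

\begin{lem}\label{lem:descent}
Suppose that $p(n)$ has a descent to $q(K)$.
\begin{enumerate}[\em(1)]
\item Some shortest such descent has length at most $W(n-K)$ and keeps the
counter at most $n+N^2$.
\item Its length is $(w(n-K)+t)/c$ for some integers with $1\le c\le N$,
$1\le w\le NW$ and $|t|\le2N^3W$.
\end{enumerate}
\end{lem}
\begin{proof}
By the hill argument, a shortest descent from $p(K+1)$ to $q(K)$ keeps the
counter at most $K+N^2$, so its length is at most $W$. Let $G$ be the graph on
$Q$ with an edge from $p$ to $q$ whenever such a descent exists, weighted by
its length. A descent from counter $n$ is a concatenation of $m=n-K$ such
descents, shifted to the appropriate heights. This proves (1), and shows that
$\dist(p(n),q)$ is the least weight $D$ of a walk from $p$ to $q$ in $G$ with
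exactly $m$ edges.

Decompose an optimal walk into simple cycles and a simple path. If there is no
cycle, then $m<N$ and we can take $w=c=1$. Otherwise choose among these cycles
one of least mean weight, say with $c$ edges and weight $w$. Then
$D\ge(w/c)m-NW$.

For an upper bound, split the walk in two at a vertex of this cycle. While a
part has at least $Nc$ edges, it visits some vertex at two positions congruent
modulo $c$, and we delete the closed walk between them. Finally, we make up
for the deleted edges by inserting copies of the cycle between the two parts.
The new walk shows that $D\le(w/c)m+2N^2W$. So $t=cD-wm$ is as required.
\end{proof}

\subsection{Bounding the Equivalence Levels}

We now prove that an approximant in a sufficiently wide gap is exact on
configurations with small counters.

\begin{prop}\label{prop:gap}
One can compute in polynomial time an exponential number $C\ge2$ with the
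following property. Let $K\ge2^N$ and suppose that no two anchors have their
level in $[K,CK]$. If each of $x$ and $y$ is a limit state or has counter at
most $K$, then $x\sim_{CK}y$ implies $x\sim y$.
\end{prop}

The proof takes up this subsection. Put $P=25N^{24}$ and
\begin{align*}
B_0&=5P^3K, & B_1&=PB_0+PK, & B_2&=B_1+2+2^{2N^2P}\,2^NP\Delta,\\
H_1&=PB_2+PK, & H&=(P+1)H_1+PK .
\end{align*}
Let $U$ consist of the limit states and the configurations with counter at
most $H$. The number $|U|=N\Delta+N(H+1)$ is an affine function of $K$ with
nonnegative coefficients. We define $C-1$ as its value at $K=1$. Then $C$ is
exponential, it does not depend on $K$, and $|U|\le(C-1)K$.

Now fix $K$ as in the proposition. By Proposition~\ref{prop:basic}(3), there
is $k\in[K+1,CK]$ which is not the level of any pair from $U$. We write
$\equiv$ for $\sim_k$. The choices of $k$ and $K$ give two properties.
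\begin{enumerate}[(A)]
\item If $x,y\in U$ and $x\equiv y$, then $(x,y)$ is matched in $\equiv$.
\item If $F$ and $F'$ are anchors and $F\sim_KF'$, then $F\equiv F'$.
\end{enumerate}

A state is \emph{tame} if it is related by $\equiv$ to an anchor, and
\emph{wild} otherwise. Wild states are configurations with a positive counter,
so a path of wild states contains no reset. A wild state is \emph{exposed} if
it is not related by $\sim_{K+1}$ to any limit state. By~\eqref{eq:hat},
exposed states have counter at most $K$. All three properties are invariant
under $\equiv$.

\begin{lem}\label{lem:reach}
From every wild state there is a path of wild states to an exposed state.
\end{lem}
\begin{proof}
Let $x$ be wild and let $j<k$ be its greatest level with a limit state, say
with $F$. We use induction on $j$. If $j\le K$, then $x$ is exposed. Otherwise
take successors $x'$ of $x$ and $F'$ of $F$ with $\el(x',F')=j-1$. Note that
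$F'$ is an anchor. An anchor $F''$ with $\el(x',F'')\ge j$ would satisfy
$\el(F',F'')=j-1\in[K,CK]$, which is impossible. Hence $x'$ has level less
than $j$ with every anchor. So $x'$ is wild and the induction hypothesis
applies to it.
\end{proof}

For a wild state $x$, let $d(x)$ be the length of a shortest such path. Let
$\Omega$ be the set of configurations with counter at least $K$ which have no
descent to a wild configuration.

\begin{lem}\label{lem:d}
Let $x$ be a configuration with counter $n$.
\begin{enumerate}[\em(1)]
\item If $x\in\Omega$, then $x\equiv\widehat x$. If $x$ is tame and
$K\le n\le H_1$, then $x\in\Omega$.
\item If $x$ is wild and $K\le n\le H_1$, then
$d(x)=\min\{\dist(x,q)+d(q(K))\mid q(K)\text{ is wild}\}$.
\item If $x$ is wild and $n\le K$, then $d(x)\le2NWK$. If $x$ is wild and
$n\le H_1$, then $n-K\le d(x)\le Wn+2NWK$.
\item If $x\equiv y$ are wild and both have counter at most $H_1$, then
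$d(x)=d(y)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $z$ be tame with counter at least $K$, say $z\equiv F$ for an anchor $F$.
By~\eqref{eq:hat} we have $F\sim_K\widehat z$, so (B) gives
$z\equiv\widehat z$. If moreover $z\in U$, then all successors of $z$ are tame
by (A). Hence a descent which stays in $U$ and ends in a wild configuration
consists of wild configurations only. For $n\le H_1$, the shortest descents of
Lemma~\ref{lem:descent}(1) do stay in $U$.

On the other hand, if $n\ge K$, then every path of wild states from $x$ to an
exposed state begins with a descent. Together with Lemma~\ref{lem:reach},
these observations prove (1) and (2).

For (3), let $n\le K$ and take a path witnessing $d(x)$. It visits at most
$NK$ configurations with counter at most $K$, each of them once, and it ends
in one of them. Between two consecutive such visits it makes either a single
step, or a step to counter $K+1$ followed by a descent. By minimality this
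descent has length at most $W$. So $d(x)\le NK(W+1)\le2NWK$. The remaining
upper bound follows from (2) and Lemma~\ref{lem:descent}(1). The lower bound
holds because a path of wild states has no resets.

For (4), a path witnessing $d(x)$ has length at most $PH_1+PK$ by (3). All
paths of this length from $x$ or $y$ stay in $U$. By (A), the path can be
matched from $y$ by a path of $\equiv$-related states. So $d(y)\le d(x)$, and
the converse is symmetric.
\end{proof}

We say that a pair $(p(n),q(m))$ \emph{lies on} a line in the plane if the
point $(n,m)$ does.

\begin{lem}\label{lem:lines}
There is a set $\LL$ of at most $P$ lines $m=\lambda n+\gamma$ with the
following properties. Each $\lambda$ is a quotient of two integers from
$[1,P]$, and $|\gamma|\le PK$. If $p(n)\equiv q(m)$ are wild and
$2PK<\max\{n,m\}\le H_1$, then this pair lies on a line of $\LL$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:d}(4), $d(p(n))=d(q(m))$. If one counter were at most $K$,
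then by Lemma~\ref{lem:d}(3) the other would be at most $K+2NWK\le2PK$. So
both exceed $K$. By Lemmas~\ref{lem:d}(2) and~\ref{lem:descent}(2), we have
$d(p(n))=\ell(n)$ and $d(q(m))=\ell'(m)$ for two functions of the form
\[
\ell(n)=(w(n-K)+t)/c+d(r(K)),
\]
where $r(K)$ is wild and $w,t,c$ are bounded as in Lemma~\ref{lem:descent}.
There are at most $5N^{12}$ such functions, and each satisfies
$|\ell(0)|\le5N^6K$. Let $\LL$ consist of all lines $\ell(n)=\ell'(m)$. Their
slopes are quotients of integers from $[1,N^5]$, and $|\gamma|\le10N^7K$.
\end{proof}

Let $(n,m)$ be a point with $n\geq 0$ on a line of $\LL$ with slope $\lambda$.
We shall use the following consequences of these bounds.
\begin{enumerate}[(G1)]
\item We have $m\le Pn+PK$. If $n\ge B_0$, then $m\ge n/P-PK\ge4P^2K$.
\item If $n\ge B_0$, and a point $(n',m')$ with $|n-n'|\le1$ and $|m-m'|\le1$
is on a line of $\LL$ with slope $\lambda'$, then $\lambda'=\lambda$.
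\end{enumerate}
Indeed, in (G2) we have $|\lambda-\lambda'|\,n\le1+P+2PK\le4PK$, whereas
distinct slopes differ by at least $1/P^2$.

Next, the set $S_i=\{p\mid p(K+i)\notin\Omega\}$ determines $S_{i+1}$, which
is the set of its predecessors in the graph $G$ from the proof of
Lemma~\ref{lem:descent}. As $K\ge2^N$, there is a positive $\pi\le2^N$ such
that
\begin{equation}\label{eq:per}
p(n)\in\Omega\iff p(n+\pi)\in\Omega\qquad\text{for all }p\text{ and all }n\ge2K .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
We shall define a relation $R$ which contains the pairs in question, and apply
Proposition~\ref{prop:basic}(4).

Fix a slope $\lambda=\lambda_1/\lambda_2$ occurring in $\LL$, with
$\lambda_1,\lambda_2\in[1,P]$. A \emph{$\lambda$-pair at $n$} is a pair
$p(n)\equiv q(m)$ lying on a line of $\LL$ with slope $\lambda$. The
\emph{pattern at $n$} is the set of all triples formed by $p$, $q$ and the
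line, over these pairs. There are at most $2^{N^2P}$ patterns. So among the
numbers $B_1+1+i\lambda_2\Delta\pi$ with $0\le i\le2^{2N^2P}$ there are
$n_1<n_2$ such that the patterns at $n_1$ and $n_2$ agree, and so do those at
$n_1+1$ and $n_2+1$. Note that $n_2+1\le B_2$.

Put $s=n_2-n_1$. The \emph{shift} of $(p(n),q(m))$ is
$(p(n+s),q(m+\lambda s))$. Both $s$ and $\lambda s$ are multiples of
$\Delta\pi$. Let $R_\lambda$ consist of the $\lambda$-pairs at all
$n\in(B_0,n_2]$, and of all iterated shifts of the $\lambda$-pairs at all
$n\in(n_1,n_2]$. By the agreement of the patterns, a $\lambda$-pair at $n_2+1$
is the shift of one at $n_1+1$, and the shift of a $\lambda$-pair at $n_1$ is
one at $n_2$. Hence:
\begin{quote}
$(*)$ $R_\lambda$ contains all $\lambda$-pairs at $n\in(B_0,n_2+1]$, and all
$i$-fold shifts, $i\ge1$, of the $\lambda$-pairs at $n\in[n_1,n_2+1]$.
\end{quote}

Let $R_0$ be the restriction of $\equiv$ to the limit states and the
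configurations with counter at most $B_1$. Let
$R_\Omega=\{(x,\widehat x)\mid x\in\Omega\}$, and let $R$ be the union of
$R_0$, $R_\Omega$ and all $R_\lambda$. Since $k\le CK$, the pairs in the
proposition belong to $R_0$. It remains to show that every pair of $R$ is
matched in $R^*$.

\emph{Pairs of $R_0$.} By (A), it suffices to show that $(x',y')\in R^*$
whenever $x'\equiv y'$ and each of them is a limit state or has counter at
most $B_1+1$.

Suppose first that they are tame, and let $F$ be an anchor with
$F\equiv x'$. If $x'$ is a limit state or has counter at most $B_1$, then
$(x',F)\in R_0$. Otherwise Lemma~\ref{lem:d}(1) gives
$(x',\widehat{x'})\in R_\Omega$ and $(\widehat{x'},F)\in R_0$. The same
applies to $y'$, so $(x',y')\in R^*$.

Suppose now that they are wild and that $(x',y')\notin R_0$. Then one of the
counters exceeds $B_1$, and by Lemma~\ref{lem:lines} this is a $\lambda$-pair
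at some $n'\le B_1+1$, for some $\lambda$. We have $n'>B_0$, since otherwise
both counters would be at most $B_1$ by (G1). So the pair is in $R_\lambda$.

\emph{Pairs of $R_\Omega$.} If $x\in\Omega$ has counter $K$, then
$(x,\widehat x)\in R_0$, and this case has been treated. If the counter is
larger, let $x$ and $\widehat x$ use the same rule. A positive rule leads to a
pair of $R_\Omega$, and a reset rule leads to two identical states.

\emph{Pairs of $R_\lambda$.} Let $(x,y)$ be the $i$-fold shift of a
$\lambda$-pair $(x_0,y_0)$ at $n_0$. Here $i\ge0$, $B_0<n_0\le n_2$, and
$n_0>n_1$ if $i\ge1$. By (G1), the successors of $x_0$ and $y_0$ have counters
at most $H_1$, and those obtained by positive rules have counters above $2PK$.
The shift preserves residues modulo $\Delta$. So a reset rule gives the same
successor from $x$ as from $x_0$, a positive rule gives the correspondingly
shifted successor, and the same holds for $y$ and $y_0$. By (A), it suffices
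to consider successors $x_0'\equiv y_0'$ and to show that the corresponding
successors $x'$ and $y'$ are related by $R^*$.

Suppose that $x_0'$ and $y_0'$ are tame. If $x_0'$ arises by a reset, then
$x'=x_0'$ is an anchor. Otherwise $x_0'\in\Omega$ by Lemma~\ref{lem:d}(1), so
$x'\in\Omega$ by~\eqref{eq:per}, and $\widehat{x'}=\widehat{x_0'}\equiv x_0'$.
In both cases $x'$ is related by $R^*$ to an anchor which is $\equiv$-related
to $x_0'$. The same holds for $y'$ and $y_0'$, and the two anchors are related
by $R_0$.

Suppose that $x_0'$ and $y_0'$ are wild. Then both arise by positive rules. By
Lemma~\ref{lem:lines} and (G2), they form a $\lambda$-pair at some $n_0'$ with
$|n_0'-n_0|\le1$, and $(x',y')$ is its $i$-fold shift. If $n_0'=B_0$, then
$i=0$ and the pair is in $R_0$ by (G1). Otherwise it is in $R_\lambda$ by
$(*)$.
\end{proof}

\begin{thm}\label{thm:level}
For every reset automaton one can compute in polynomial time an exponential
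number $M$ with the following property. If each of $x$ and $y$ is a limit
state or has counter at most $n$, and $x\not\sim y$, then $\el(x,y)<M(n+1)$.
\end{thm}
\begin{proof}
Take $C$ from Proposition~\ref{prop:gap} and apply Lemma~\ref{lem:gap} with
$K_0=2^NN(\Delta+1)(n+1)$. The proposition gives $\el(x,y)<CK$ for the
resulting $K$. So we can put $M=C(2C)^{N+1}2^NN(\Delta+1)$.
\end{proof}

\subsection{Computing the Equivalence Levels}

Theorem~\ref{thm:level} reduces bisimilarity to a game with exponentially many
rounds. Solving this game directly takes exponential time. We now show that
polynomial space is enough.

\begin{prop}\label{prop:alg}
Given a reset automaton, two configurations $x_0,y_0$ and a number $h$, with
$h$ and the counters in binary, one can compute $\min\{\el(x_0,y_0),h\}$ in
polynomial space.
\end{prop}

Let $L$ be $h$ plus the larger of the two counters. We delete all
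configurations with counter above $L$, which does not change the required
value. In the remaining finite system put $e(x,y)=\min\{\el(x,y),h\}$. For a
function $f$ we write $\{f\ge j\}$ for the set of pairs on which it is at
least $j$. For $1\le j\le h$ we have
\begin{equation}\label{eq:E}
e(x,y)\ge j\iff(x,y)\text{ is matched in }\{e\ge j-1\}.
\end{equation}
A \emph{closest match} of a state $z$ in a nonempty set $X$ is a state
$\nu\in X$ with the greatest value $e(z,\nu)$. It satisfies
\begin{equation}\label{eq:N}
e(z,y)=\min\{e(z,\nu),e(\nu,y)\}\qquad\text{for all }y\in X .
\end{equation}
Indeed, $e(z,y)\le e(z,\nu)$ by the choice of $\nu$. Both inequalities
in~\eqref{eq:N} then follow from Proposition~\ref{prop:basic}(1).

\emph{Column} $i$ is the set of configurations with counter $i$, and it is
empty for $i\notin[0,L]$. For an interval $I=[i_1,i_2]$, let $X_I$ be the
union of its columns. The \emph{ports} of $I$ are the states in the columns
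$0$, $i_1-1$ and $i_2+1$ which are not in $X_I$. Every successor of a state in
$X_I$ is in $X_I$ or is a port.

An \emph{advice} $\alpha$ for $I$ consists of a map $\nu$ from the ports to
$X_I$, and a table $t$ assigning a number from $[0,h]$ to every pair formed
from ports and their images. It has polynomial size. It is \emph{correct} if
each $\nu(z)$ is a closest match of $z$ in $X_I$ and $t$ agrees with $e$.

Given $\alpha$, we extend a function $f:X_I\times X_I\to\{0,\ldots,h\}$ to a
function $f^\alpha$ by putting
\[
f^\alpha(z,z')=t(z,z'),\qquad
f^\alpha(z,y)=f^\alpha(y,z)=\min\{t(z,\nu(z)),f(\nu(z),y)\}
\]
for ports $z,z'$ and $y\in X_I$. We call $f$ \emph{$\alpha$-consistent} if for
all $x,y\in X_I$ and $1\le j\le h$ we have $f(x,y)\ge j$ iff $(x,y)$ is
matched in $\{f^\alpha\ge j-1\}$.

\begin{lem}\label{lem:unique}
If $\alpha$ is correct, then the restriction of $e$ to $X_I$ is the only
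$\alpha$-consistent function.
\end{lem}
\begin{proof}
By~\eqref{eq:N}, the extension of this restriction is $e$ again, so it is
consistent by~\eqref{eq:E}. For any function $f$, the set
$\{f^\alpha\ge j-1\}$ is determined by $\{f\ge j-1\}$ and $\alpha$. If $f$ is
consistent, this set in turn determines $\{f\ge j\}$. Uniqueness follows by
induction on $j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:alg}]
We define a deterministic procedure $\Level(I,\alpha,x,y)$ for $x,y\in X_I$.
It always returns a number from $[0,h]$, and it returns $e(x,y)$ if $\alpha$
is correct. The interval $[0,L]$ has no ports, so its empty advice is correct,
and one call computes $e(x_0,y_0)$.

The procedure enumerates a list of candidate functions on $X_I\times X_I$. It
returns $f(x,y)$ for the first $\alpha$-consistent candidate $f$, or $0$ if
there is none. By Lemma~\ref{lem:unique}, it is correct provided that $e$ is
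among the candidates. If $I$ has one column, we take all functions as
candidates.

Otherwise split $I=[i_1,i_2]$ into halves $I_1=[i_1,i]$ and $I_2=[i+1,i_2]$,
and write $X_1$ and $X_2$ for $X_{I_1}$ and $X_{I_2}$. Let $Z$ be the union of
the columns $0$, $i_1-1$, $i$, $i+1$ and $i_2+1$. It contains the ports of
both halves. A \emph{guess} $\beta$ consists of maps $\nu_1:Z\to X_1$ and
$\nu_2:Z\to X_2$, and a table $t_\beta$ on $Z\cup\nu_1(Z)\cup\nu_2(Z)$. It is
\emph{correct} if both maps choose closest matches and the table agrees with
$e$. A guess restricts to advices $\beta_1$ and $\beta_2$ for the two halves,
and these are correct if $\beta$ is. There is one candidate $f_\beta$ for each
guess $\beta$, defined as follows.

For $x,y\in X_r$, where $r\in\{1,2\}$, put
$f_\beta(x,y)=\Level(I_r,\beta_r,x,y)$. For $z,z'\in Z$ and
$y\in X_r\setminus Z$ define the auxiliary values
\[
g(z,z')=t_\beta(z,z'),\qquad
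g(z,y)=g(y,z)=\min\{t_\beta(z,\nu_r(z)),f_\beta(\nu_r(z),y)\}.
\]
A \emph{labelling} assigns to each $x\in X_2$ a state $u(x)\in X_1$ and a
number $l(x)\in[0,h]$. For $x'\in X_2\cup Z$ and $y'\in X_1\cup Z$ it gives
the estimate
\[
\est(x',y')=\begin{cases}
g(x',y') & \text{if }x'\in Z\text{ or }y'\in Z,\\
\min\{l(x'),f_\beta(u(x'),y')\} & \text{otherwise.}
\end{cases}
\]
The labelling is \emph{valid} if, for every $x\in X_2$ with $l(x)\ge1$, the
pair $(x,u(x))$ is matched in $\{\est\ge l(x)-1\}$. Any labelling with $l=0$
is valid. For $x\in X_2$ and $y\in X_1$ we let $f_\beta(x,y)=f_\beta(y,x)$ be
the maximum of $\min\{l(x),f_\beta(u(x),y)\}$ over all valid labellings.

We claim that $f_\beta=e$ if $\beta$ is correct. By induction on the length of
the interval, this holds within each half, and then $g$ agrees with $e$
by~\eqref{eq:N}. Consider a valid labelling. We show by induction on $j$ that
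$l(x)\ge j$ implies $e(x,u(x))\ge j$. By the induction hypothesis and
transitivity, $\est(x',y')\ge j-1$ implies $e(x',y')\ge j-1$. So validity
and~\eqref{eq:E} give the induction step. By transitivity again,
$f_\beta\le e$. Conversely, let $u(x)$ be a closest match of $x$ in $X_1$, and
let $l(x)=e(x,u(x))$. Then $\est$ agrees with $e$ by~\eqref{eq:N}, so this
labelling is valid by~\eqref{eq:E}. It attains the value $e(x,y)$, again
by~\eqref{eq:N}. This proves the claim.

It remains to bound the space. The validity condition at $x$ involves only the
labels in the column of $x$ and in the two adjacent columns, because resets
lead into $Z$. The existence of a valid labelling with a prescribed label at
one state is therefore a reachability question in a graph whose vertices
consist of a column number and the labels of two consecutive columns. These
vertices have polynomial size, and edges can be tested using recursive calls.
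By Savitch's algorithm~\cite{Sav70}, a value of $f_\beta$ is computable in
polynomial space plus the space of one recursive call. The same holds for
enumerating the guesses and testing $\alpha$-consistency, since values of
$f_\beta$ are recomputed whenever they are needed. The depth of the recursion
is $O(\log(L+2))$, so the total space is polynomial.
\end{proof}

\begin{thm}\label{thm:main}
Weak bisimilarity on $\eps$-1CA is PSPACE-complete.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:nf} we may consider bisimilarity on reset automata. For two
configurations with counters at most $n$, apply Proposition~\ref{prop:alg}
with $h=M(n+1)$. By Theorem~\ref{thm:level}, they are bisimilar iff the result
is $h$. Bisimilarity is PSPACE-hard already for one-counter automata without
silent steps~\cite{Srb09}.
\end{proof}

\section{Complexity of Regularity Checking}\label{sec:reg}

We keep the reset automaton $\A$ and the number $M$ from
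Theorem~\ref{thm:level}. In this section, descents end at counter $K=M$. Call
a configuration $x$ with counter at least $M$ \emph{settled} if
$x\sim\widehat x$, and \emph{unsettled} otherwise. Anchors with level at least
$M$ are bisimilar. So, by~\eqref{eq:hat}, such a configuration is settled iff
it is bisimilar to some anchor.

\begin{lem}\label{lem:settled}
A configuration with counter at least $M$ is unsettled iff it has a descent to
an unsettled configuration.
\end{lem}
\begin{proof}
The successors of a settled configuration are bisimilar to anchors. So a
descent from a settled configuration consists of settled ones. Conversely,
consider the pairs $(x,\widehat x)$ where $x$ has counter at least $M$ and no
descent to an unsettled configuration. If the counter is $M$, the pair is
bisimilar. If it is larger, then applying the same rule on both sides gives
another such pair, or two identical states. Hence all these pairs are
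bisimilar.
\end{proof}

\begin{lem}\label{lem:crit}
Let $x_0$ have counter $n_0$, and let $T=\max\{n_0,M\}+N^2$. Then $x_0$ is not
regular iff an unsettled configuration with counter $T$ is reachable from it.
\end{lem}
\begin{proof}
Suppose that no such configuration is reachable. By Lemma~\ref{lem:settled},
no unsettled configuration with a larger counter is reachable either. So every
reachable configuration has counter below $T$ or is bisimilar to an anchor,
and $x_0$ is regular.

Suppose that an unsettled $p(T)$ is reachable. Take a path to it, followed by
a descent to an unsettled configuration. After its last visit to counter
$T-N^2$ before $p(T)$, this path uses only positive rules. Repeating segments
as in the hill argument, we obtain reachable configurations with arbitrarily
large counters which have a descent to the same unsettled configuration. They
are unsettled by Lemma~\ref{lem:settled}. If $x_0$ were regular, infinitely
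many of them would be bisimilar to each other and have the same limit state.
By~\eqref{eq:hat} they would be bisimilar to this limit state, a
contradiction.
\end{proof}

\begin{lem}\label{lem:regup}
Regularity of reset automata is decidable in polynomial space.
\end{lem}
\begin{proof}
We test the condition of Lemma~\ref{lem:crit} for each $x=p(T)$. Put
$h=M(T+1)$ and $y=p(T+h\Delta)$. Then $\widehat y=\widehat x$ and
$\el(y,\widehat x)\ge h$. By Theorem~\ref{thm:level}, $x$ is thus settled iff
$\el(x,y)\ge h$, which is decided by Proposition~\ref{prop:alg}.

For reachability, consider a shortest path from $x_0$ to $x$ and a maximal
segment of it with counters above $T$. The segment starts with counter $T+1$;
let $v$ be its last counter. If $v>T+N\Delta$, then the segment is followed by
a reset. Among its last visits to the values $T+1,\ldots,v$, two have the same
control state and counters congruent modulo $\Delta$. Removing the part
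between them does not change the result of the reset, contrary to minimality.
So $v\le T+N\Delta$, and by the hill argument the segment stays below $v+N^2$.
The path can therefore be guessed in polynomial space.
\end{proof}

For the lower bound we use \emph{alternating automata over a one-letter
alphabet}. Such an automaton has a finite set of states, each of them
existential or universal, an initial state $q_0$, a set $\Acc_0$ of final
states, and a nonempty set $\delta(q)$ of successors for each state $q$. The
set $\Acc_{i+1}$ consists of the existential states with some successor in
$\Acc_i$ and the universal states with all successors in $\Acc_i$. The
automaton is \emph{empty} if $q_0$ belongs to no $\Acc_i$. Deciding emptiness
is PSPACE-complete~\cite{Hol96,JS07}.

\begin{lem}\label{lem:reglow}
Regularity of reset automata is PSPACE-hard.
\end{lem}
\begin{proof}
Let the alternating automaton have $t$ states. As $\Acc_i$ determines
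$\Acc_{i+1}$, each of these sets occurs for some $i<2^t$. Let
$c_1,\ldots,c_t$ be the first $t$ primes and let $D\ge2^t$ be their product.
For $n\ge1$, let $\rho(n)\in[0,D-1]$ be the distance from $n$ to the least
multiple of $D$ which is at least $n$.

We first build two regular configurations which are bisimilar iff the
alternating automaton is empty. A condition $\varphi$ on counter values
$n\ge1$ will be represented by two control states $u_\varphi$ and
$u'_\varphi$, with the intention that $u_\varphi(n)\sim u'_\varphi(n)$ iff
$\varphi(n)$ holds. We write $u\goes{a}v$ for the positive rule $(u,a,v,0)$.
The state $\mathit{stop}$ has no rules, and the state $\mathit{live}$ has only
the zero rule $(\mathit{live},a,\mathit{live},0)$.
\begin{enumerate}[$\bullet$]
\item Let $\varphi$ be a condition on $n\bmod c$; for $c=1$ this covers the
constants. Then $u_\varphi$ has a reset rule with action $a$ which leads to
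$\mathit{stop}$ if $\varphi$ holds and to $\mathit{live}$ otherwise. The state
$u'_\varphi$ has a reset rule with action $a$ which always leads to
$\mathit{stop}$.
\item For $\varphi=\mathsf{X}\psi$, meaning that $\psi(n+1)$ holds, we add the
positive rules $(u_\varphi,a,u_\psi,1)$ and $(u'_\varphi,a,u'_\psi,1)$.
\item For $\varphi=\psi\wedge\chi$ we add $u_\varphi\goes{a}u_\psi$,
$u_\varphi\goes{b}u_\chi$, $u'_\varphi\goes{a}u'_\psi$ and
$u'_\varphi\goes{b}u'_\chi$.
\item For $\varphi=\psi\vee\chi$ we use Defender's forcing in the form given
in~\cite{CBW12}. Writing $\langle v,w\rangle$ for a new state with
$\langle v,w\rangle\goes{a}v$ and $\langle v,w\rangle\goes{b}w$, we add
\begin{align*}
u_\varphi&\goes{a}\langle u_\psi,u_\chi\rangle, &
u'_\varphi&\goes{a}\langle u_\psi,u'_\chi\rangle,\\
u_\varphi&\goes{a}\langle u'_\psi,u'_\chi\rangle, &
u'_\varphi&\goes{a}\langle u'_\psi,u_\chi\rangle .
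\end{align*}
\end{enumerate}
In the last case, $u_\varphi(n)\sim u'_\varphi(n)$ iff
$u_\psi(n)\sim u'_\psi(n)$ or $u_\chi(n)\sim u'_\chi(n)$. Indeed, either of
these equivalences pairs up the successors of the two sides. Conversely, each
of the two answers to the move to $\langle u_\psi,u_\chi\rangle$ requires one
of them. The analogous statements in the other cases are immediate.

For each state $q$ of the alternating automaton we apply these constructions
to the recursive definition
\[
G_q=\Big([q\notin\Acc_0]\wedge\bigwedge_{i}[c_i\mid n]\Big)\vee
\Big(\mathsf{X}\,J_q\wedge\bigvee_{i}[c_i\nmid n]\Big),
\]
where $J_q=\bigwedge_{r\in\delta(q)}G_r$ if $q$ is existential and
$J_q=\bigvee_{r\in\delta(q)}G_r$ if $q$ is universal. The result has
polynomial size. By induction on $\rho(n)$, we have
$u_{G_q}(n)\sim u'_{G_q}(n)$ iff $q\notin\Acc_{\rho(n)}$. For $\rho(n)=0$ the
second disjunct fails, regardless of $J_q$. For $\rho(n)>0$ the first disjunct
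fails and $\rho(n+1)=\rho(n)-1$.

Add a state $v$ with $(v,a,v,1)$ as a zero rule and as a positive rule, and
with $v\goes{b}u_{G_{q_0}}$. Add $v'$ in the same way, using $u'_{G_{q_0}}$.
Since $\rho$ takes all values below $D$, we have $v(0)\sim v'(0)$ iff the
alternating automaton is empty. No rule so far decrements the counter, so each
configuration with a positive counter is bisimilar to its limit state. Hence
$v(0)$ and $v'(0)$ are regular.

Finally, add two states $g$ and $f$. The rules $(g,a,g,1)$ and $(g,b,f,0)$ are
both zero rules and positive rules. The state $f$ has the positive rule
$(f,a,f,-1)$, a reset rule with action $b$ which always leads to $v$, and the
zero rules $(f,a,f,0)$ and $(f,b,v',0)$.

If $v(0)\sim v'(0)$, then all configurations $f(n)$ are bisimilar, and so are
all $g(n)$. Thus $g(0)$ is regular. Otherwise let $n<m$. The word $a^nb$ leads
from $f(n)$ only to $v'(0)$, and from $f(m)$ only to $v(0)$. So the
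configurations $f(n)$ are pairwise nonbisimilar. They are all reachable from
$g(0)$, which is therefore not regular.
\end{proof}

Lemmas~\ref{lem:nf}, \ref{lem:regup} and~\ref{lem:reglow} together give the
result of this section.

\begin{thm}\label{thm:reg}
Regularity of $\eps$-1CA with respect to weak bisimilarity is
PSPACE-complete.
\end{thm}

\section{Conclusion}\label{sec:concl}

The table below places $\eps$-1CA between real-time one-counter automata (1CA)
and pushdown automata with deterministic silent steps ($\eps$-PDA). Bold
entries are proved in this article.

\begin{center}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c||c|c|}
\hline
& (weak) bisimilarity & regularity\\
\hline\hline
1CA & PSPACE-complete~\cite{Srb09,BGJ14} & P-complete~\cite{BGJ14}\\
\hline
$\eps$-1CA & \textbf{in PSPACE}, PSPACE-hard~\cite{Srb09} &
\textbf{PSPACE-complete}\\
\hline
$\eps$-PDA & Ackermann-complete~\cite{Jan14,JS19} &
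2-EXPTIME-complete~\cite{GP23}\\
\hline
\end{tabular}
\end{center}

Deterministic silent steps thus leave the complexity of bisimilarity on
one-counter automata unchanged. They do affect regularity, because a reset
allows the finiteness of a process to depend on an instance of bisimilarity.

Our bound on equivalence levels uses the fact that a modulo test always
empties the counter, so that distances along positive rules are described by
polynomially many linear functions. We do not know whether an exponential
bound still holds when every rule may be guarded by a modulo test. Another
question is the status of weak bisimilarity when silent steps may be
nondeterministic but never increase the counter. There a single weak step can
lower the counter by an arbitrary amount, and inequality~\eqref{eq:hat} has no
direct counterpart.

\end{document}
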